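\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ain}{\mathrm{in}}
\newcommand{\aout}{\mathrm{out}}

\title{Tight Bounds for Bend Minimization in the Kandinsky Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that bend minimization for plane graphs in the Kandinsky model is solvable in polynomial time for maximum degree~6 and NP-complete for maximum degree~7. For arbitrary degrees we give an exact algorithm with running time $2^{O(\sqrt n)}$, which is optimal under the Exponential Time Hypothesis. We also prove that the problem is W[1]-hard with respect to the branch width, even if either the number of bends per edge or the face size is bounded. This answers a question of Bläsius, Brückner, and Rutter.
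\end{abstract}

\section{Introduction}

In an orthogonal drawing of a graph, edges are chains of horizontal and vertical segments, and the usual measure of quality is the number of bends. For a plane graph (a planar graph with a fixed embedding) of maximum degree~4, Tamassia~\cite{tam} minimizes this number by a minimum cost flow. If the embedding may be chosen, the problem is NP-hard~\cite{gt}.

The Kandinsky model of Fößmeier and Kaufmann~\cite{fk} admits larger degrees. Its vertices are boxes of equal size, and several edges may leave a box on one side. Eiglsperger~\cite{eig} found an error in the original flow algorithm for this model. What can be computed efficiently are 2-approximations~\cite{eig,bmy} and optimal drawings in a more restrictive model~\cite{bdd}.

The work closest to ours is that of Bläsius, Brückner, and Rutter~\cite{bbr}, who proved that \textsc{Kandinsky Bend Minimization} is NP-complete for plane graphs. Their reduction produces vertices of degree more than~32. They also gave an algorithm with running time $n^{O(k)}$ for branch width~$k$, and hence $2^{O(\sqrt n\log n)}$ in general. To our knowledge, these bounds have not been improved. Their algorithm is FPT with respect to $k+b+\Delta_F$, where $b$ is the number of bends allowed per edge and $\Delta_F$ is the largest face size. They asked whether fewer parameters suffice, and in particular whether the problem is W[1]-hard with respect to $k$.

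\paragraph{Contribution and Outline.}
We determine the degree at which the problem becomes hard and, assuming the Exponential Time Hypothesis (ETH), its time complexity.

In Section~\ref{sec:complexity} we prove NP-completeness for maximum degree~7, and we rule out running time $2^{o(\sqrt n)}$ under ETH. Both hold for bounded face size and one bend per edge. We further show that the problem is W[1]-hard with respect to $k$ and that, under ETH, the exponent in $n^{O(k)}$ is optimal up to a constant factor. This remains true for $b=1$, and it remains true for bounded $\Delta_F$. Thus none of the three parameters can be dropped, unless $\mathrm{FPT}=\mathrm{W}[1]$.

The other two sections contain the matching algorithms. In Section~\ref{sec:six} we solve the case of maximum degree~6 by one minimum cost flow computation. In Section~\ref{sec:subexp} we solve the general case in $2^{O(\sqrt n)}$ time and polynomial space.

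\section{Preliminaries}

The graphs to be drawn are simple, connected, and plane, and they have $n\ge2$ vertices. The \emph{size} $|f|$ of a face $f$ is the length of its boundary walk. The two sides of a bridge are always counted separately. We set $\tau(f)=4$ for inner faces and $\tau(f)=-4$ for the outer face. Angles are measured in units of $90^\circ$. We write $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$.

\subsection{Kandinsky Representations}

We work with the combinatorial description of Kandinsky drawings from~\cite{fk}, in the form of \cite[Section~2.2]{bbr}. As is standard, empty faces are forbidden.

Let $v$ be a vertex with edges $e_1,\dots,e_d$ in counterclockwise order, with indices modulo $d$. \emph{Corner} $i$ of $v$ lies between $e_i$ and $e_{i+1}$. A \emph{state} of $v$ consists of integer angles $\alpha_i\ge0$ with sum~4 and of values $b_i\in\{-1,0,1\}$ such that
\begin{equation}\label{eq:boe}
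  \alpha_i=0\quad\Longrightarrow\quad b_i=-1\ \text{ or }\ b_{i+1}=1 .
\end{equation}
A nonzero $b_i$ is an \emph{end bend} of $e_i$ at $v$. It has rotation $b_i$ on the side of corner $i$ and $-b_i$ on the other side, where convex bends count $1$ and concave bends $-1$. So \eqref{eq:boe} is the bend-or-end property. Together with the two end bends next to it, corner $i$ contributes rotation $1+x_i$ to its face, where
\[
  x_i=1-\alpha_i+b_i-b_{i+1}.
\]
We call $(x_1,\dots,x_d)$ the \emph{profile} of the state. Its entries sum to $d-4$.

A \emph{Kandinsky representation} consists of a state for every vertex and of integer \emph{center rotations} $r_f(e)=-r_g(e)$ for the two sides $f,g$ of every edge $e$, such that
\begin{equation}\label{eq:face}
  \sum_{\text{corners }c\text{ in }f}(1+x_c)+\sum_{e\text{ on }f}r_f(e)=\tau(f)
  \qquad\text{for every face }f.
\end{equation}
The bends of $e$ are its end bends and $|r(e)|:=|r_f(e)|$ bends in the center. These conditions restate Properties~(1)--(5) of~\cite{bbr}, which characterize the shapes of Kandinsky drawings~\cite{fk}. \textsc{Kandinsky Bend Minimization} asks for a representation with the fewest bends. Its decision version is in NP~\cite{bbr}.

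\subsection{Admissible Profiles}

The faces see a state only through its profile, so we determine which profiles are needed. Given a vector $x\in\mathbb Z^d$ indexed by the corners of a vertex, a \emph{$j$-corner} is a corner with entry $j$. A \emph{gap} is a pair of consecutive corners with entries at most~0. We call $x$ an \emph{admissible profile} if
\begin{itemize}
\item its entries are at most~2 and sum to $d-4$, and
\item there is a gap between every 2-corner and the next 2-corner in cyclic order (which may be the same corner, after a full turn).
\end{itemize}
This notion is invariant under reversing the cyclic order. A \emph{sketch} consists of an admissible profile for every vertex and of center rotations satisfying~\eqref{eq:face}. Its \emph{cost} is $\sum_c x_c^++\sum_e|r(e)|$.

\begin{lemma}\label{lem:sketch}
  The minimum number of bends equals the minimum cost of a sketch. Every sketch can be turned in linear time into a Kandinsky representation with the same center rotations in which each vertex has exactly $\sum_i x_i^+$ end bends.
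\end{lemma}
\begin{proof}
  View $b_i=1$ as an arrow across $e_i$ from corner $i-1$ to corner $i$, and $b_i=-1$ as the opposite arrow. If corner $i$ receives $\ain_i$ arrows and sends $\aout_i$ arrows, then $x_i=1-\alpha_i+\ain_i-\aout_i$. Condition~\eqref{eq:boe} says that every corner with angle~0 sends an arrow.

  Take a Kandinsky representation. Keep one outgoing arrow for every corner with angle~0, and move all other end bends to the centers of their edges. This preserves \eqref{eq:boe} and~\eqref{eq:face} and creates no bends. Now $x_i\le\ain_i\le2$, so the vertex has at least $\sum_i x_i^+$ end bends. No edge is crossed by two arrows of the same vertex, and no corner sends two arrows. These two facts together are equivalent to the following.
  \begin{itemize}
  \item[$(*)$] If corner $j$ receives an arrow from its successor, then neither $j+1$ nor $j+2$ receives an arrow from its predecessor.
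  \end{itemize}
  Suppose that there is no gap between a 2-corner and the next one. Consecutive positive corners on this stretch are at distance at most~2, and each of them receives an arrow. The first receives one from its successor. By $(*)$ and induction, each later one receives an arrow from its successor only. This is impossible for the last one, which is a 2-corner. Hence all profiles are admissible, and we have a sketch whose cost is at most the number of bends.

  Conversely, let $x$ be admissible. If there is no 2-corner, give every 1-corner an arrow from its predecessor. Otherwise, select a gap in each stretch between consecutive 2-corners. Give every 2-corner arrows from both neighbors. Give a 1-corner an arrow from its successor if it precedes the selected gap of its stretch, and from its predecessor if it follows that gap. In both cases $(*)$ holds and $\ain_i=x_i^+$. The angles $\alpha_i=1-\aout_i+x_i^-$ are nonnegative, sum to $d-\sum_ix_i=4$, and vanish only at corners that send an arrow. This is a state with profile $x$ and $\sum_ix_i^+$ end bends.
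\end{proof}

The next lemma will spare us from balancing the faces of our gadgets by hand.

\begin{lemma}\label{lem:complete}
  Every choice of admissible profiles can be completed in polynomial time to a sketch with $|r(e)|\le13$ for all edges $e$.
\end{lemma}
\begin{proof}
  Take a straight-line grid drawing with the given embedding~\cite{fpp}. At a vertex $v$, let $\theta_i$ be the direction in which $e_i$ leaves $v$, and let $\gamma_i$ be the real angle at corner $i$. Choose $\delta_1\in[0,1)$ such that $\theta_1+\delta_1$ is an integer, and set $\delta_{i+1}=\delta_i+(1-x_i)-\gamma_i$. This is consistent around $v$, because $\sum_i(1-x_i)=\sum_i\gamma_i=4$. All $\theta_i+\delta_i$ are integers. Since $x$ is the profile of a state, the partial sums of $1-x_i=\alpha_i-b_i+b_{i+1}$ lie in $[-2,6]$, so $\delta_i\in[-6,7]$. Write $\delta(v,e_i)=\delta_i$.

  If $f$ lies to the left of $e$ when going from $u$ to $v$, set $r_f(e)=\delta(v,e)-\delta(u,e)$. This is an integer, since the directions of $e$ at its two ends differ by~2. Its absolute value is at most~13, and it can be computed from the profiles, the embedding, and the quadrants of the edge directions. We have $1+x_i=(2-\gamma_i)+\delta_i-\delta_{i+1}$. Thus all $\delta$ cancel on the left side of~\eqref{eq:face}. What remains is the total turning angle of $f$ in the straight-line drawing, which is $\tau(f)$.
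\end{proof}

Every vertex has an admissible profile with entries at most~1. Hence an optimal representation exists and has $O(n)$ bends, as is well known.

\subsection{Width Parameters}

Branch width and treewidth agree up to a constant factor. For planar graphs, an optimal branch decomposition, and so a tree decomposition of optimal width up to a constant factor, can be computed in polynomial time~\cite{st}. Passing to the dual changes the treewidth by at most an additive constant~\cite{bmt}. Every 2-connected loopless plane multigraph has an optimal branch decomposition that is a \emph{sphere cut decomposition}~\cite{st,dpbf}. All we need of such a decomposition is that each of its cuts splits the edges around any vertex into at most two cyclic intervals.

We also use the following standard observation.

\begin{lemma}\label{lem:chords}
  Given a 2-connected loopless plane multigraph of treewidth $k$, one can add non-loop edges in polynomial time such that all faces have size at most~3 and the treewidth is $O(k)$.
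\end{lemma}
\begin{proof}
  Compute a tree decomposition of width $O(k)$. Turning its bags into cliques gives a chordal graph. So every facial cycle of length at least~4 has two non-consecutive vertices in a common bag. Join them inside the face, even if they are adjacent already, and repeat. The decomposition stays valid.
\end{proof}

\section{Complexity}\label{sec:complexity}

We first construct hard instances of a circulation problem. We then turn them into instances of \textsc{Kandinsky Bend Minimization} in which the nodes become faces and the flow becomes rotation. This general plan goes back to Garg and Tamassia~\cite{gt}.

\subsection{Circulations with Lists}

A \emph{network} is a 2-connected loopless plane directed multigraph in which every node $u$ has an integer \emph{level} $y(u)$ and every arc has a \emph{list} of allowed flow values. There are two kinds of arcs.
\begin{itemize}
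\item A \emph{basic} arc has list $\{0\}$, $\{1\}$, $\{0,1\}$, or $\{0,2\}$. Both its ends have level~0.
\item An \emph{open} arc has list $\{-2,-1,0,1,\dots\}$. Its head is one level above its tail.
\end{itemize}
The network is \emph{feasible} if it has a circulation with all values in their lists. Open arcs are needed only for the parameter $k+\Delta_F$. Unless stated otherwise, nodes have level~0. In intermediate steps we allow other lists and nonplanar graphs.

\paragraph{Bundles and Ladders}
A \emph{bundle} is a set of parallel basic arcs with the same direction and list. To simulate an arc from $s$ to $t$ with list $\{0,g\}$, where $g\ge1$, we use a \emph{ladder}; a gadget with this function appears in~\cite{bs}. Take a path $z_0,\dots,z_g$ whose arcs have list $\{0,1\}$ and point from even to odd indices. Add an arc from $s$ to every even $z_i$ and an arc from every odd $z_i$ to $t$. These arcs have list $\{0,1\}$ if $i\in\{0,g\}$ and $\{0,2\}$ otherwise. Conservation at an inner node of the path forces its two path arcs to carry the same value. So the possible flows from $s$ to $t$ are exactly $0$ and $g$. We draw the ladder with $s$ and $t$ on opposite sides of the path.

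\paragraph{Hard Networks}
The first reduction has quadratic size. Its way of removing crossings is taken from~\cite{dlp,jkk}.

\begin{lemma}\label{lem:sat}
  A \textsc{3-Sat} formula with $m$ clauses can be transformed in polynomial time into a network that is feasible if and only if the formula is satisfiable. The network has $O(m^2)$ arcs, all basic, bounded degree, and faces of size at most~3.
\end{lemma}
\begin{proof}
  Replacing variables by cycles of implications, we may assume that every variable occurs in at most three clauses. The size stays $O(m)$. There are two kinds of \emph{constraints}: a clause has one to three true literals, and a variable has exactly one true literal.

  For each constraint $c$, create nodes $c^-,c^+$ and an arc $c^+c^-$ with list $\{1\}$. If $c$ is a clause, add two arcs $c^+c^-$ with list $\{0,1\}$. For a literal $\ell$ that occurs in $h\le4$ constraints, create an arc $\ell^-\ell^+$ with list $\{0,h\}$. For each of these constraints $c$, add arcs $c^-\ell^-$ and $\ell^+c^+$ with list $\{0,1\}$. In a circulation the $2h$ unit arcs of $\ell$ all carry the same value, which we read as the truth value of $\ell$. Conservation at $c^-$ and $c^+$ then expresses the constraint $c$. Connect all nodes $c^+$ by a path of arcs with list $\{0\}$.

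  Double all list values, and draw the graph with $O(m^2)$ crossings, each involving two arcs. Call the difference between the largest and the smallest value of a list its \emph{span}. If two crossing arcs both have list $\{0,2h\}$, subdivide one of them just before and just after the crossing. Replace the middle piece by two parallel arcs with list $\{0,h\}$. After this, two crossing arcs have spans $g,g'$ that are different or both~0. Replace every crossing by a node, and let the pieces inherit their lists. At this node the values on the two pieces of one arc differ by $0$ or $\pm g$, and those of the other arc by $0$ or $\pm g'$. Conservation forces both differences to vanish, so feasibility is unchanged.

  Replace the arcs that are not basic by bundles and ladders. The result is connected and plane, and it has bounded degree and $O(m^2)$ arcs. Into every face of size $j\ge4$ insert a new $j$-cycle. Join the $i$th corner of the face to nodes $i$ and $i+1$ of the cycle, and triangulate the remaining $j$-gon by a zigzag path. All these arcs get list $\{0\}$. The degrees stay bounded. Every face is now bounded by a cycle of length at most~3, so the graph is 2-connected.
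\end{proof}

For the branch width we start from \textsc{Circulating Orientation}. The input is an undirected graph with integer capacities $c(e)\ge0$. The question is whether the edges can be oriented such that sending $c(e)$ units along each edge $e$ gives a circulation. Jansen et al.~\cite{jkk} transform, in polynomial time, an instance of \textsc{Multicolored Clique} with parameter $k$ into an equivalent instance $(P,c)$ of this problem. Here $P$ is a simple 3-connected planar graph of pathwidth $O(k)$, and the capacities are polynomially bounded.

\begin{lemma}\label{lem:clique}
  An instance of \textsc{Multicolored Clique} with parameter $k$ can be transformed in polynomial time into two networks $N_1,N_2$ of treewidth $O(k)$, each of which is feasible if and only if the instance has a solution. The network $N_1$ has only basic arcs and faces of size at most~3. The network $N_2$ has bounded degree.
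\end{lemma}
\begin{proof}
  Take $(P,c)$ as above. Replace an edge $st$ of capacity $c>0$ by a ladder for $\{0,2c\}$ from $s$ to $t$ and a bundle of $c$ arcs with list $\{1\}$ from $t$ to $s$. The net flow is then $\pm c$. Replace an edge of capacity~0 by one arc with list $\{0\}$. Without $s$ and $t$, each replacement is a path or empty, so the treewidth is $O(k)$. Applying Lemma~\ref{lem:chords}, with list $\{0\}$ on the new arcs, gives $N_1$.

  For $N_2$, first apply Lemma~\ref{lem:chords} to the dual of $P$ and dualize again. This gives a 2-connected plane multigraph $P'$ of maximum degree~3 and treewidth $O(k)$, in which every vertex of $P$ has been expanded into a tree of new edges. Let $C=1+\sum_ec(e)$. A circulating orientation of $P$ extends over these trees with values in $[-C,C]$. Conversely, every circulation on $P'$ restricts to one on $P$. So we replace the old edges as before, and each new edge by two opposite bundles of $C$ arcs with list $\{0,1\}$. Every vertex of $P'$ is now an end of at most six bundles and ladders.

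  It remains to reduce the degree at their ends. Consider a bundle or ladder from $s$ to $t$, and let $a_1,\dots,a_h$ be its arcs at $s$, in their order around $s$. We insert a \emph{comb}. Its spine is a directed path $s=s_0,s_1,\dots,s_h$ of open arcs, so $s_i$ has level $i$. Its $i$th tooth is a directed path of $i$ open arcs from a new node $s_i'$ of level~0 to $s_i$. The arc $a_i$ now starts at $s_i'$. At $t$ we insert a comb in the same way, with all directions reversed and all levels negated.

  Contracting the open arcs undoes this step, so every feasible circulation of the new network gives one of the old. Conversely, suppose $a_i$ carries $\varphi_i\in\{0,1,2\}$. Put $\varphi_i+\dots+\varphi_h$ on the arc $s_{i-1}s_i$ and $-\varphi_i$ on the $i$th tooth, and proceed symmetrically at $t$. These values lie in the lists.

  The resulting network $N_2$ is plane and 2-connected and has bounded degree. Up to subdivision, a bundle or ladder with its two combs consists of at most three paths with noncrossing rungs between consecutive paths. It therefore has bounded treewidth, and it meets the rest only in $s$ and $t$, which are adjacent in $P'$. Hence $N_2$ has treewidth $O(k)$.
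\end{proof}

\subsection{Kandinsky Bend Minimization}

The reduction in~\cite{bbr} controls the angles at a vertex by attaching many corner blockers to it, which causes the large degrees. We instead prove a single lower bound on the cost of the whole graph, modeled on reduced costs in flow networks, and read off the behavior of each gadget from the case of equality.

\paragraph{Potentials}
A \emph{potential} assigns a rational number $y(f)$ to every face such that the values on the two sides of any edge differ by at most~1. For a vertex $v$, let $y_i$ be the potential of the face containing corner $i$, and set
\[
  \rho_v(x)=\sum_i(x_i^+-y_ix_i).
\]
An admissible profile minimizing $\rho_v$ is called \emph{cheap}, and $\rho_v^*$ denotes the minimum. A sketch is \emph{tight} if all its profiles are cheap and $r_f(e)>0$ occurs only if the potential of $f$ exceeds that on the other side of $e$ by exactly~1.

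\begin{lemma}\label{lem:tight}
  Every sketch has cost at least $L=\sum_v\rho_v^*+\sum_fy(f)(\tau(f)-|f|)$, with equality if and only if it is tight.
\end{lemma}
\begin{proof}
  Multiply \eqref{eq:face} by $y(f)$ and sum over all faces. Writing $f,g$ for the sides of an edge $e$, we find that the cost equals
  \[
    \sum_v\rho_v(x)+\sum_e\Bigl(|r_f(e)|-\bigl(y(f)-y(g)\bigr)r_f(e)\Bigr)+\sum_fy(f)(\tau(f)-|f|).
  \]
  Each term of the middle sum is nonnegative, and it vanishes exactly under the condition in the definition of tightness.
\end{proof}

Cheap profiles, and hence $L$, can be computed in polynomial time. Indeed, the entries of an admissible profile lie in $[-d-2,2]$, and a finite automaton can check the gap condition. So it suffices to scan the corners with a dynamic program that stores the state of the automaton and the partial sum.

To identify cheap profiles, let $\mu=\min_iy_i$ and rewrite $\rho_v$ as
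\begin{equation}\label{eq:rho}
  \rho_v(x)=-\mu(d-4)+\sum_i(1+\mu-y_i)\,x_i^++\sum_i(y_i-\mu)\,x_i^- .
\end{equation}

\begin{lemma}\label{lem:small}
  Let $d\le4$ and $y_i\le\mu+1$ for all $i$. An admissible profile is cheap if and only if it is positive only at corners of potential $\mu+1$ and negative only at corners of potential $\mu$.
\end{lemma}
\begin{proof}
  Both sums in~\eqref{eq:rho} have nonnegative terms, and the stated condition says that all terms vanish. This is achieved by putting $d-4$ at a corner of potential $\mu$ and 0 elsewhere.
\end{proof}

In particular, if the potentials around a vertex of degree~4 differ by less than~1, its only cheap profile is~0. At degree~7, a vertex can be forced to make a binary decision that affects four corners at once.

\begin{lemma}\label{lem:seven}
  Let $d=7$ and $(y_1,\dots,y_7)=\frac1{10}(2,0,0,1,-6,-11,-6)$. The cheap profiles are exactly
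  \[
    A=(2,1,1,1,0,-2,0)\qquad\text{and}\qquad B=(2,0,0,2,0,-1,0).
  \]
\end{lemma}
\begin{proof}
  Both $A$ and $B$ are admissible. Up to a constant, \eqref{eq:rho} reads
  \[
    -\tfrac1{10}\bigl(3x_1^++x_2^++x_3^++2x_4^+\bigr)+\tfrac12x_5^++x_6^++\tfrac12x_7^++\sum_{i\ne6}(y_i-\mu)x_i^- ,
  \]
  where the last sum has positive coefficients. If two of the first four corners are 2-corners, there must be a gap between them. Then $(x_1^+,\dots,x_4^+)=(2,0,0,2)$, and the bracket equals~10. Otherwise the bracket is at most $7+3=10$, with equality only for $(2,1,1,1)$. Thus the expression is at least $-1$. Equality holds if and only if we are in one of these two cases and all other terms vanish. The entry $x_6$ is then determined by $\sum_ix_i=3$.
\end{proof}

\paragraph{Gadgets}
Let $N$ be a network and let $D$ be its dual. The faces of $D$ correspond to the nodes of $N$. We call them \emph{main faces} and use their levels as potentials. Each arc of $N$ has a dual edge, which separates its \emph{head face} from its \emph{tail face}. We modify $D$ with four gadgets.

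A \emph{wheel} replaces a vertex $u$ of $D$ with edges $e_1,\dots,e_d$. Surround $u$, now called the \emph{hub}, by a cycle $w_1,q_1,w_1',\dots,w_d,q_d,w_d'$. Let $e_i$ end at $q_i$ instead of $u$, and join $u$ to all $w_i$ and $w_i'$. The $2d$ new faces are the \emph{sectors}. The sector $uw_iq_iw_i'$ gets the mean of the potentials on the two sides of $e_i$. The sector $uw_i'w_{i+1}$ gets the potential of the main face between $e_i$ and $e_{i+1}$. The potentials differ by at most $1/2$ across each edge of the wheel and around each $w_i$ and $w_i'$.

A \emph{joint} is a vertex that subdivides the dual edge of an arc and has one leaf attached in the tail face. We use it for basic arcs, so all its corners have potential~0. By Lemma~\ref{lem:small}, its cheap profiles have one entry $-1$ and two entries~0.

A \emph{switch} also replaces the dual edge $qq'$ of a basic arc. It plays the role of the one-bend gadget of~\cite{bbr}. Take vertices $m_0,\dots,m_5$, in this order along $qq'$, and replace $qq'$ by the edges $qm_0$ and $m_5q'$. Place a vertex $v$ on the side of the head face and a vertex $v'$ on the side of the tail face, and join both to all $m_j$. Attach a leaf to $v$ in the head face and a leaf to $v'$ in the tail face. Name the five faces $vm_{j-1}v'm_j$, in order, $F_4,F_5,F_6,F_7,F_1$, and give $F_i$ the potential $y_i$ of Lemma~\ref{lem:seven}. Both $v$ and $v'$ have degree~7. We number their corners cyclically such that corner $i$ lies in $F_i$, except that corners 2 and~3 lie in the main face. Then Lemma~\ref{lem:seven} applies to both. The potentials differ by at most $8/10$ across each edge of the switch and around each $m_j$.

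An \emph{elbow} is a vertex that subdivides an edge and has two leaves attached on the same side. The only profile of a leaf is $(-3)$. So if the elbow has profile~0, then together with its leaves it contributes $3-2-2=-1$ to the left side of~\eqref{eq:face} on the side of the leaves, and $1$ on the other side. It thus replaces one unit of center rotation at no cost.

\subsubsection*{Putting Things Together}

Replace every vertex of $D$ by a wheel. Insert a joint for every arc with list $\{0,1\}$ and a switch for every arc with list $\{0,2\}$. Attach leaves to the vertices $w_i,q_i,w_i',m_j$ until they have degree~4, and choose any outer face. Call this simple plane graph $G_0$.

We fix a cheap \emph{reference profile} $x^0$ at every vertex. A hub gets an arbitrary cheap profile, and all other vertices of degree~4 get profile~0. A joint has its entry $-1$ in the head face. In a switch, $v$ gets $B$ and $v'$ gets $A$. Complete these profiles to a sketch of $G_0$ by Lemma~\ref{lem:complete}.

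For an arc $a$, let $p(a)$ be the smallest value of its list. Pick a piece of the dual edge of $a$ that still separates its head face from its tail face, and add $p(a)$ to its center rotation on the head side (and $-p(a)$ on the tail side). Finally, replace all center rotations by elbows, with reference profile~0. Each edge receives at most 15 elbows. We denote the result by $G(N)$. It has the same faces as $G_0$, and we keep the potential.

\begin{lemma}\label{lem:reduction}
  The graph $G(N)$ and the bound $L$ of Lemma~\ref{lem:tight} can be computed in polynomial time, and the following holds.
  \begin{enumerate}
  \item $G(N)$ has a Kandinsky representation with at most $L$ bends if and only if $N$ is feasible. If $N$ is feasible and has no open arcs, there is such a representation with at most one bend per edge.
  \item The size of $G(N)$ is linear in that of $N$. If the faces of $N$ have size at most~3, then $G(N)$ has maximum degree at most~7. If $N$ has bounded degree, then $G(N)$ has bounded face size.
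  \item If $N$ has treewidth $k$, then $G(N)$ has branch width $O(k)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By the choice of the elbows, equation~\eqref{eq:face} for a face $f$ of $G(N)$ is equivalent to
  \begin{equation}\label{eq:diff}
    \sum_{c\text{ in }f}(x_c-x_c^0)+\sum_{e\text{ on }f}r_f(e)+\sum_{a\text{ entering }f}p(a)-\sum_{a\text{ leaving }f}p(a)=0 ,
  \end{equation}
  where the last two sums are empty unless $f$ is a main face. By Lemmas~\ref{lem:sketch} and~\ref{lem:tight}, we have to show that a tight sketch exists if and only if $N$ is feasible.

  Consider a tight sketch. For an open arc $a$, let $\pi_a$ be its subdivided dual edge, including the two ends. The edges of these paths are the only ones across which the potential changes by~1. So all other center rotations vanish, and those on $\pi_a$ are nonnegative on the head side. By Lemma~\ref{lem:small}, a vertex of $\pi_a$ has nonnegative entries in the head face, nonpositive entries in the tail face, and entry~0 in a sector. Its entries sum to~0. Hence $\pi_a$ contributes an integer $t(a)\ge0$ to \eqref{eq:diff} for the head face and $-t(a)$ for the tail face. All other vertices of degree~4, except possibly hubs, have profile~0. Hubs have no corners in main faces.

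  The joint of an arc $a$ contributes $t(a)\in\{0,1\}$ to the head face and $-t(a)$ to the tail face. In a switch, $v$ and $v'$ have profile $A$ or $B$. Equation~\eqref{eq:diff} for $F_4$ says that their fourth entries sum to~3. So they either keep their reference profiles or exchange them. Accordingly, the switch contributes $t(a)\in\{0,2\}$ to the head face and $-t(a)$ to the tail face. For the remaining arcs set $t(a)=0$. Then $\varphi(a)=p(a)+t(a)$ lies in the list of $a$, and \eqref{eq:diff} for the main faces says that $\varphi$ is a circulation.

  Conversely, let $\varphi$ be a feasible circulation. Start with the reference profiles and with all center rotations~0. If $a$ has a joint and $\varphi(a)=1$, move the entry $-1$ of the joint to the tail face. If $a$ has a switch and $\varphi(a)=2$, exchange $A$ and $B$; this leaves the sums in the faces $F_i$ unchanged. If $a$ is open, put center rotation $\varphi(a)-p(a)\ge0$ on the head side of one edge of $\pi_a$. Then \eqref{eq:diff} holds for all faces, and the sketch is tight. Without open arcs, all center rotations are~0, and Lemma~\ref{lem:sketch} puts end bends only at hubs and at the vertices $v,v'$ of switches. No two of these are adjacent, so every edge has at most one bend. This proves the first statement.

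  For the second, note that every edge of $D$ gives rise to a bounded number of edges, and that sectors and faces $F_i$ have bounded size. A hub has twice the degree of its vertex in $D$, and all other degrees are at most~7.

  For the third, partition the edges of $G(N)$ into groups of bounded size, one for every edge $e$ of $D$. The group of $e$ contains the replacement of $e$. At each end $u$ of $e$, with $e=e_i$, it also contains $uw_i$, $uw_i'$, and the path $w_iq_iw_i'w_{i+1}$. Subdivided edges stay in their group, and a pendant edge joins a group containing its attachment vertex. Only hubs and vertices $w_i$ belong to several groups, and $w_i$ belongs only to those of $e_{i-1}$ and $e_i$. Take a sphere cut decomposition of $D$ of width $O(k)$. Each vertex of $D$ on one of its cuts accounts for at most three vertices of $G(N)$ on the corresponding cut, namely the hub and two vertices $w_i$. Replacing each leaf of the decomposition by an arbitrary decomposition of its group gives width $O(k)$.
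\end{proof}

\begin{theorem}\label{thm:np}
  \textsc{Kandinsky Bend Minimization} is NP-complete for plane graphs of maximum degree~7 and bounded face size. Unless ETH fails, it cannot be solved on these graphs in $2^{o(\sqrt n)}$ time. Both statements remain true if at most one bend per edge is allowed.
\end{theorem}
\begin{proof}
  Lemmas~\ref{lem:sat} and~\ref{lem:reduction} turn a formula with $m$ clauses into an equivalent instance of this kind with $n=O(m^2)$. Under ETH, \textsc{3-Sat} cannot be solved in $2^{o(m)}$ time~\cite{ipz}.
\end{proof}

\begin{theorem}\label{thm:w1}
  \textsc{Kandinsky Bend Minimization} is W[1]-hard with respect to the branch width $k$. Unless ETH fails, it cannot be solved in $g(k)\,n^{o(k)}$ time for any computable function $g$. Both statements hold in each of the following cases.
  \begin{itemize}
  \item The maximum degree is~7, with or without the restriction to one bend per edge.
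  \item The face size is bounded by an absolute constant.
  \end{itemize}
\end{theorem}
\begin{proof}
  \textsc{Multicolored Clique} is W[1]-hard and has no algorithm with such a running time under ETH~\cite{cfk}. Apply Lemma~\ref{lem:reduction} to the networks $N_1$ and $N_2$ of Lemma~\ref{lem:clique}, respectively.
\end{proof}

\section{A Polynomial Algorithm for Maximum Degree 6}\label{sec:six}

The decision in Lemma~\ref{lem:seven} uses four consecutive corners, none of which is next to the negative entry. A vertex of degree at most~6 has no room for this. We show that the gap condition can then be replaced by a capacity constraint.

Call $x\in\mathbb Z^d$ with sum $d-4$ \emph{plain} if $\sum_i(x_i-1)^+\le1$. In other words, all entries are at most~2 and there is at most one 2-corner. Call $x$ \emph{separated} if no positive entry is cyclically adjacent to a negative one.

\begin{lemma}\label{lem:plain}
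  For graphs of maximum degree~6, the minimum cost of a sketch does not change if profiles are required to be plain instead of admissible. A solution with plain profiles can be turned in polynomial time into a sketch of no larger cost.
\end{lemma}
\begin{proof}
  Take a solution of either kind, and suppose $x_i>0>x_j$ for two consecutive corners with the edge $e$ between them. Decrease $x_i$ by~1 and increase $x_j$ by~1. Increase the center rotation of $e$ by~1 on the side of $i$, and decrease it by~1 on the side of $j$. This preserves~\eqref{eq:face} and does not increase the cost. No entry of $x^+$ grows, so a plain profile stays plain and an admissible profile stays admissible. After $O(n)$ such steps all profiles are separated.

  It remains to show that a separated vector with sum $d-4$ and $d\le6$ is plain if and only if it is admissible. Suppose first that it has no negative entry. Its sum is at most~2, so either all entries are at most~1, or $d=6$ and there is one 2-corner and five 0-corners. In both cases it is plain and admissible.

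  Now suppose $x_j<0$. Then corners $j-1,j,j+1$ are nonpositive, so all positive entries lie among at most three consecutive corners. Two 2-corners among these have no gap between them. A single 2-corner satisfies the gap condition, by the gap $j-1,j$. Hence the two notions agree.
\end{proof}

\begin{theorem}\label{thm:six}
  For plane graphs of maximum degree~6, \textsc{Kandinsky Bend Minimization} reduces to one minimum cost flow problem with $O(n)$ arcs. In particular, it is solvable in polynomial time.
\end{theorem}
\begin{proof}
  We extend the network of Tamassia~\cite{tam}. Every face $f$ is a node with demand $\tau(f)-|f|$. Every vertex $v$ is a node with supply $\deg(v)-4$. It has a companion node $\hat v$ and an arc $v\hat v$ of capacity~1 and cost~0. For every corner of $v$ in a face $f$ there are three arcs:
  \begin{itemize}
  \item an arc $vf$ of capacity~1 and cost~1,
  \item an uncapacitated arc $\hat vf$ of cost~1, and
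  \item an uncapacitated arc $fv$ of cost~0.
  \end{itemize}
  For every edge there are two opposite uncapacitated arcs of cost~1 between its faces.

  Given an integer flow, let $x_c$ be the net flow into the face over the three arcs of corner $c$. Let $r_f(e)$ be the net flow into $f$ across $e$. Conservation at the faces is~\eqref{eq:face}. Each profile sums to $\deg(v)-4$, and it is plain because at most one unit passes through $\hat v$. The flow costs at least $\sum_cx_c^++\sum_e|r(e)|$. Conversely, every solution with plain profiles gives a flow of exactly this cost, in which the second unit of a 2-corner is routed through $\hat v$. The theorem follows from Lemmas~\ref{lem:plain} and~\ref{lem:sketch}.
\end{proof}

\section{A Subexponential Algorithm}\label{sec:subexp}

The factor $\log n$ in the exponent of~\cite{bbr} arises because each of the $O(\sqrt n)$ rotation values on a separator has polynomially many possibilities. We encode an optimal representation such that most values need few bits. We do not know where the long values are, so we try several separators, one of which is guaranteed to carry only $O(\sqrt n)$ bits. Separators measured by sums of logarithms have removed similar factors in distance labeling~\cite{gu} and in algorithms for geometric intersection graphs~\cite{bbkmz}.

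\subsection{Encoding Kandinsky Representations}

We construct an auxiliary plane multigraph $H$, whose vertices and edges we call \emph{nodes} and \emph{links}. Links receive labels. Each node has a constraint and a cost, which depend only on the labels of its links.

Place a node in every corner of the input graph and on the middle of every edge. Connect the corner nodes of each vertex to a cycle around it. The link crossing $e_i$ has a label $(o_i,b_i)\in\{0,\dots,4\}\times\{-1,0,1\}$, where $o_i$ stands for $\alpha_1+\dots+\alpha_{i-1}$.

In every face $f$, draw a binary tree whose $2|f|$ leaves are the corner nodes and edge nodes in their order along the boundary walk. The tree is built in rounds. Each round pairs consecutive subtrees under new nodes, and it passes on the last subtree unchanged if their number is odd. The links of these trees have integer labels. The constraints and costs are as follows.
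\begin{itemize}
\item The node of corner $i$ sets $\alpha_i=o_{i+1}-o_i$, reading $o_{d+1}$ as~4. It checks that $\alpha_i\ge0$, that \eqref{eq:boe} holds, and that its tree link has label $1+x_i$. For $i=1$ it also checks $o_1=0$. Its cost is $|b_i|$.
\item An edge node checks that its two labels sum to~0. Its cost is their common absolute value.
\item An inner tree node checks that the labels below it sum to the label above it. For the root, the sum must be $\tau(f)$. The cost is~0.
\end{itemize}
The graph $H$ has $O(n)$ nodes and maximum degree~3. The labelings that satisfy all constraints are exactly the Kandinsky representations, and their cost is the number of bends.

Encode the labels of cycle links with four bits. Encode an integer label $\lambda$ by a fixed prefix-free code with $O(\log(2+|\lambda|))$ bits. Fix an optimal labeling $\lambda^*$, and let $w(u)$ be the total number of bits it uses on the links at a node $u$.

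\begin{lemma}\label{lem:bits}
  There is an absolute constant $K$ such that every set $U$ of nodes satisfies $\bigl(\sum_{u\in U}w(u)^2\bigr)^{1/2}\le K(n|U|)^{1/4}$.
\end{lemma}
\begin{proof}
  An optimal representation has $O(n)$ bends, and $|1+x_c|\le4$ for all corners. So the absolute values of the labels at the leaves of all trees sum to $O(n)$.

  After $j\ge0$ rounds, a face $f$ has $\lceil2|f|/2^j\rceil$ subtrees. Consider the faces in which this number is at least~2. They have $O(n/2^j)$ subtrees altogether. These subtrees have disjoint sets of leaves, so the absolute values of the labels above their roots sum to $O(n)$. By the Cauchy--Schwarz inequality, the square roots of these absolute values sum to $O(n/2^{j/2})$. Every tree link is counted for some $j$, and hence $\sum_e\sqrt{|\lambda^*(e)|}=O(n)$, where $e$ ranges over all tree links.

  Since $\log^4(2+z)=O(1+\sqrt z)$ and $H$ has maximum degree~3, we get $\sum_uw(u)^4=O(n)$. Another application of the Cauchy--Schwarz inequality gives $\sum_{u\in U}w(u)^2=O(\sqrt{n|U|})$.
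\end{proof}

\subsection{Separators for Unknown Weights}

A \emph{separator} of a graph is a set of nodes whose removal leaves components that each contain at most two thirds of the nodes. We write $\|\cdot\|$ for the Euclidean norm. Djidjev~\cite{dji} proved that, for a planar graph with nonnegative node costs $c$, a separator $S$ with $c(S)\le C\|c\|$ can be found in linear time, where $C$ is an absolute constant. We need a version that does not know the costs. It can be seen as a deterministic counterpart of the random geometric separators of Miller et al.~\cite{mttv}.

\begin{lemma}\label{lem:separators}
  There is an absolute constant $C'$ with the following property. For a planar graph with $h$ nodes, one can compute in polynomial time separators $S_1,\dots,S_T$, where $T=\lceil\sqrt h\rceil$, such that every nonnegative node weighting $w$ satisfies $w(S_t)\le C'\|w\|$ for some $t$.
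\end{lemma}
\begin{proof}
  Let $c_0$ be~1 on every node. Let $S_t$ be Djidjev's separator for the costs $c_{t-1}$, and obtain $c_t$ from $c_{t-1}$ by adding~1 on $S_t$. As $|S_t|\le c_{t-1}(S_t)$, we have
  \[
    \|c_t\|^2=\|c_{t-1}\|^2+2c_{t-1}(S_t)+|S_t|\le\|c_{t-1}\|^2+3C\|c_{t-1}\| .
  \]
  So each step increases the norm by at most $3C/2$, and $\|c_T\|\le C'T$ for $C'=1+3C/2$. For every $w$ it follows that $\sum_tw(S_t)\le\langle w,c_T\rangle\le C'T\|w\|$.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{thm:subexp}
  \textsc{Kandinsky Bend Minimization} can be solved for all plane graphs in $2^{O(\sqrt n)}$ time and polynomial space.
\end{theorem}
\begin{proof}
  Let $\beta(h)=C'K(nh)^{1/4}$. We describe a recursive procedure. Its input is a set $U$ of nodes of $H$ with labels on the links leaving $U$. It either fails or returns labels for the links inside $U$ that satisfy all constraints in $U$.

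  The procedure applies Lemma~\ref{lem:separators} to $H[U]$. For each separator $S$ obtained, it tries all labelings of the still unlabeled links at $S$ that use at most $\beta(|U|)$ bits in total. If the constraints in $S$ hold, it calls itself on every component of $H[U]-S$. These components share no unlabeled link, so their results can be combined. Among the trials in which no call fails, it returns one of minimum cost. If there is no such trial, it fails.

  Suppose the given labels agree with $\lambda^*$. We claim that the procedure succeeds and that its result costs at most as much as $\lambda^*$ does on $U$. By Lemmas~\ref{lem:bits} and~\ref{lem:separators}, one of the separators has $w(S)\le\beta(|U|)$. For this separator, the labels of $\lambda^*$ are among those tried, and the claim follows by induction on $|U|$. The call for $U=V(H)$ therefore returns an optimal representation.

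  A trial is determined by $S$ and the concatenation of its code words in a fixed order. Hence a call on $U$ makes at most $n^{O(1)}2^{\beta(|U|)}$ trials and recursive calls, each on at most $2|U|/3$ nodes. The recursion has depth $O(\log n)$, and
  \[
    \sum_{j\ge0}\beta\bigl((2/3)^j|V(H)|\bigr)=O(\sqrt n).
  \]
  The running time is thus $n^{O(\log n)}2^{O(\sqrt n)}=2^{O(\sqrt n)}$. Each level of the recursion stores only its separators, its current trial, and its best result.
\end{proof}

\section{Conclusion}

Unless $\mathrm P=\mathrm{NP}$, bend minimization in the Kandinsky model is solvable in polynomial time exactly up to maximum degree~6. Under ETH, the best possible running time is $2^{\Theta(\sqrt n)}$ for every degree bound of at least~7 and for unbounded degree. The $n^{O(k)}$ algorithm of Bläsius, Brückner, and Rutter is optimal in the same sense, and their FPT result needs all three of its parameters.

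Two questions remain open. The exchange step in Lemma~\ref{lem:plain} can move a bend onto an edge that already has one. Is the degree threshold lower than~7 if only one bend per edge is allowed? Moreover, our reductions produce no constant relative gap in the number of bends. Does the problem admit a polynomial-time approximation scheme?

\end{document}
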